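\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Laplacian eigenvalues and flips of directed spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite weighted directed graph in which every vertex can reach a root $r$. The spanning trees directed towards $r$ carry a natural reversible dynamics: each edge, at a rate equal to its weight, tries to become the outgoing edge of its source, and succeeds unless a cycle would appear. We prove that the spectral gap of this dynamics is at least $\lambda/10$, where $\lambda$ is the smallest eigenvalue of the reduced Laplacian of $G$. Nothing is assumed about the size, the degrees or the weights of $G$, and only the constant can be improved. It follows that the variance of any function of a random directed spanning tree is bounded by a quadratic form in the Green function, as it is for a Gaussian free field. The proof runs through the tree graph of $G$.

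As applications, we show that the dynamics mixes in polynomial time on every Eulerian directed graph, with the optimal order for the worst relaxation time, and that its gap on rooted forests with root weight $q$ is at least $q/10$ on every graph. We leave open whether the constant $10$ can be replaced by $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a directed graph with edge weights $x_e$ and a root $r$, and let $\Delta$ be its Laplacian matrix with the row and column of $r$ removed. The matrix-tree theorem says that the \emph{product} of the eigenvalues of $\Delta$ enumerates the spanning trees directed towards $r$:
\begin{equation}\label{eq:mtt}
\det\Delta=\sum_{\ba}x^{\ba},\qquad x^{\ba}=\prod_{e\in\ba}x_e .
\end{equation}
The random tree with law $\pi(\ba)=x^{\ba}/\det\Delta$ is a basic object of the theory of Markov chains. It can be produced from random walks, by the algorithms of Aldous and Broder \cite{Ald,Bro} or of Wilson \cite{Wil}. The former rests on the \emph{tree graph} of $G$, a lift of the random walk to the set of all rooted spanning trees \cite{AT}. Biane and Chapuy \cite{BC} determined the spectrum of this lift: it consists of eigenvalues of the Laplacian of $G$ and of its principal submatrices.

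The tree graph defines a non-reversible chain, which moves the root at every step. There is a simpler way to pass from one tree to another, which keeps the root fixed: change the outgoing edge of a single vertex. We call this a \emph{flip}. Random flips define the Glauber dynamics of $\pi$, and one would like to know how quickly it reaches equilibrium. In this paper we show that its speed is controlled by the \emph{smallest} eigenvalue $\lambda$ of the matrix in \eqref{eq:mtt}. If each edge $e$ attempts a flip at rate $x_e$, then the spectral gap satisfies
\begin{equation}\label{eq:intro}
\gap\ \geq\ \lambda/10
\end{equation}
for every weighted directed graph (Theorem~\ref{thm:main}). There are families of graphs with arbitrary size and weights for which $\gap=\lambda$. Thus a chain with, in general, exponentially many states relaxes at least as fast, up to a universal constant, as a single random walker is absorbed at the root. This is in the spirit of Aldous' spectral gap conjecture for the interchange process \cite{CLR}, but here the walk need not be reversible. From \eqref{eq:intro} we deduce a variance inequality of Brascamp--Lieb type (Theorem~\ref{thm:green}), and polynomial mixing on all Eulerian directed graphs (Theorem~\ref{thm:euler}).

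For \emph{undirected} graphs, rapid mixing of edge exchanges has been known since Feder and Mihail \cite{FM}, and it now holds for the bases of any matroid \cite{ALOV,CGM}. These proofs rely on negative correlation or on log-concavity. Directed spanning trees are the common bases of two matroids and have neither property. Indeed flips can be exponentially slow, so that any bound must involve the geometry of $G$. As far as we know, no polynomial bound was available even for Eulerian graphs. Our argument is of another nature. We decompose an excursion in the tree graph into a sequence of flips in such a way that \emph{every intermediate tree has law} $\pi$, and we show that excursions contract each partial derivative of a function at an explicit rate. The two estimates involve the same hitting probabilities, which cancel.

Two questions remain open. We do not know whether \eqref{eq:intro} holds with $1$ in place of $10$. Also, we bound the mixing time only through the spectral gap, which costs a factor $\log(1/\min\pi)$, and it would be desirable to have a bound without this loss.

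\smallskip

Section~\ref{sec:defs} fixes the notation and defines the two dynamics. In Section~\ref{sec:bound} we discuss earlier work, describe the procedure on which the proof is based, and state the main theorems. These are proved in Section~\ref{sec:proof}. The short Section~\ref{sec:discrete} translates them into discrete time, and Section~\ref{sec:examples} contains the cases of equality and the applications.

\section{Directed graphs and flips}\label{sec:defs}

\subsection{Directed graphs}
Throughout, $G=(V,E)$ is a finite directed graph without loops; multiple edges are allowed. An edge $e$ has a source $s(e)$, a target $t(e)$ and a weight $x_e>0$. We fix a vertex $r$ and assume that there is a path from every vertex to $r$. We put
$$W=V\setminus\{r\},\qquad n=|W|\geq1,\qquad d_v=\sum_{e:\,s(e)=v}x_e .$$
The edges with source $r$ play no role in the main theorems.

\subsection{Laplacian matrix and Green function}
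Let $Q$ be the matrix indexed by $V$ with $Q_{vv}=-d_v$ and, for $u\neq v$, with $Q_{uv}$ the total weight of the edges from $u$ to $v$. For $U\subset V$ we write $Q_U$ for the submatrix indexed by $U$. The \emph{reduced Laplacian} and the \emph{Green function} are
$$\Delta=-Q_W,\qquad g=\Delta^{-1}.$$
The matrix $g$ exists and has nonnegative entries, by \eqref{eq:visits} below. With $\rho$ denoting the spectral radius, we set
$$\lambda=1/\rho(g).$$
By the Perron--Frobenius theorem, $\lambda$ is an eigenvalue of $\Delta$ of smallest modulus, and it has a nonnegative eigenvector. Measures on $W$ are row vectors, and inequalities between them are understood entrywise.

\subsection{A random walk}
For $u\in W$, let $\PP_u$ be the law of the walk which starts at $u$, leaves a vertex $v$ along the edge $e$ with probability $x_e/d_v$, and stops when it reaches $r$. We write $\omega=(e_1,\dots,e_k)$ for its edges and $X_0=u,X_1,\dots,X_k=r$ for its vertices. Let $T_v$ be the first index $j\geq 0$ with $X_j=v$, or $\infty$ if there is none. If $P$ is the transition matrix restricted to $W$, then $\Delta=\mathrm{diag}(d_v)(I-P)$. Hence, for $u,v\in W$,
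\begin{equation}\label{eq:visits}
g(u,v)=\frac1{d_v}\,\EE_u\Big[\sum_{j}\one_{X_j=v}\Big],
\qquad
\PP_u(T_v<\infty)=\frac{g(u,v)}{g(v,v)} .
\end{equation}
The row sums of $g$ are the mean hitting times of $r$ for the continuous time chain with generator $Q$. In particular, $1/\lambda$ is at most the largest of these hitting times.

\subsection{Spanning trees and flips}
A \emph{spanning tree} with root $v$ is a set of edges without cycle, which contains no edge with source $v$ and exactly one edge with source $u$ for each $u\ne v$. Let $\cT_r$ be the set of spanning trees with root $r$, and let $\pi$ be the probability measure on $\cT_r$ proportional to $x^{\ba}$. We write $\pi(f)$ and $\Var(f)$ for the mean and the variance of $f:\cT_r\to\mathbb R$ under $\pi$.

\begin{definition}
Let $\ba\in\cT_r$ and let $e$ be an edge with $s(e)\in W$. We say that $e$ is \emph{admissible} for $\ba$ if one obtains a tree by substituting $e$ for the edge of $\ba$ with source $s(e)$. Equivalently, the path of $\ba$ from $t(e)$ to $r$ avoids $s(e)$. The new tree is then denoted by $\ba^e$ and is called the \emph{flip} of $\ba$ along $e$. If $e$ is not admissible we put $\ba^e=\ba$.
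\end{definition}

Let $\nabla_ef(\ba)=f(\ba^e)-f(\ba)$. The \emph{flip dynamics} is the Markov chain on $\cT_r$ with generator
$$\cF f=\sum_{e:\,s(e)\in W}x_e\nabla_ef .$$
If the flip along $e$ removes the edge $e'$, then the flip along $e'$ undoes it, and $x^{\ba}x_e=x^{\ba^e}x_{e'}$. So $\cF$ is reversible with respect to $\pi$. Its Dirichlet form is
\begin{equation}\label{eq:dirichlet}
\cE(f)=-\pi(f\cF f)=\sum_{v\in W}\cE_v(f),\qquad
\cE_v(f)=\frac12\sum_{e:\,s(e)=v}x_e\,\pi\big((\nabla_ef)^2\big).
\end{equation}
The \emph{spectral gap} $\gap(\cF)$ is the infimum of $\cE(f)/\Var(f)$ over nonconstant $f$.

\subsection{The tree graph}\label{sec:treegraph}
The vertices of the tree graph $\cT G$ are the spanning trees of $G$, with all possible roots. Given a tree $\ba$ and an edge $e$ leaving its root, add $e$ to $\ba$ and delete the edge of $\ba$ with source $t(e)$. This gives a tree with root $t(e)$, and $\cT G$ has an edge of weight $x_e$ from $\ba$ to this tree. The weights are the jump rates of a Markov chain, under which the root follows the chain with generator $Q$. The following fact is due to Anantharam and Tsoucas \cite{AT}; the proof we recall is the cycle decomposition of \cite[Section 2.6]{BC}.

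\begin{proposition}\label{prop:AT}
The measure $\ba\mapsto x^{\ba}$ is invariant for the chain on $\cT G$.
\end{proposition}

\begin{proof}
Consider the edge sets $C$ in which each vertex is the source of exactly one edge and which contain exactly one cycle. A transition from $\ba$ along $e$ determines such a set $C=\ba\cup\{e\}$, and its flow $x^{\ba}x_e$ is the weight of $C$. The transitions which determine a given $C$ form a cycle of $\cT G$, whose vertices are the trees obtained by deleting one edge of the cycle of $C$. The total flow is therefore a sum of circulations.
\end{proof}

\section{A bound for the spectral gap}\label{sec:bound}

\subsection{Exchange walks, and the spectrum of the tree graph}
On the spanning trees of an undirected graph one usually allows every exchange of one edge for another. The resulting walk mixes in polynomial time \cite{FM}, and its heat-bath version does so for all weights \cite{ALOV,CGM}. A general exchange reverses the orientation of a whole path of the tree. This is impossible in a directed graph, where the only exchanges are the flips. The graph of flips has been studied for its Hamiltonian paths, see \cite{LW} and the references there.

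Other ways of sampling from $\pi$, by determinants or by random walks with shortcuts, are discussed in \cite{AHSS}. Very recently, Anari \cite{Ana} proved rapid mixing for a chain on the Eulerian tours of a directed graph, and Chen and Liu \cite{CL} gave an approximation scheme for counting the common bases of two matroids. These works concern other algorithms and do not bound the gap of $\cF$.

For the tree graph, on the other hand, the spectrum is completely known. If $G$ is simple and strongly connected, and $\mathcal Q$ is the generator of the chain on $\cT G$, the theorem of Biane and Chapuy \cite{BC} gives
$$\det(zI-\mathcal Q)=\prod_U\det(zI-Q_U)^{m(U)},$$
where $U$ runs over the strongly connected subsets of $V$ and the $m(U)$ are nonnegative integers. The number $\lambda$ is the slowest decay rate among the matrices $Q_U$ with $r\notin U$. This suggests that $\lambda$ is the relevant parameter for flips too. We shall use the tree graph to prove it, although we shall not need the factorization.

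\subsection{The overwriting procedure}\label{sec:algo}
An excursion in $\cT G$ writes on each vertex the edge by which the root last left it. When it is read forwards, the intermediate trees have different roots. We read it backwards instead, and the root then stays at $r$.

\noindent\rule{\textwidth}{0.7pt}

\noindent{\bf Overwriting procedure.}

\noindent{\bf Input:} a tree $\ba\in\cT_r$, and a path $\omega=(e_1,\dots,e_k)$ with vertices $X_0,\dots,X_k$, where $X_k=r$ and $X_0,\dots,X_{k-1}\in W$.

\noindent{\bf Initialization:} set $\bb_k:=\ba$.

\noindent{\bf Iteration:} for $j=k,k-1,\dots,1$:

\quad {\bf if} $X_{j-1}\notin\{X_j,\dots,X_k\}$, set $\bb_{j-1}:=\bb_j^{\,e_j}$ (we call $j$ a \emph{last exit});

\quad {\bf else} set $\bb_{j-1}:=\bb_j$.

\noindent{\bf Output:} the tree $\omega\cdot\ba:=\bb_0$.

\noindent\rule{\textwidth}{0.7pt}

\begin{lemma}\label{lem:algo}
At every last exit $j$, the edge $e_j$ is admissible for $\bb_j$. Consequently $\omega\cdot\ba$ contains the edge by which $\omega$ last leaves $v$, for each $v\in W$ visited by $\omega$, and it agrees with $\ba$ at the other vertices. Moreover $\bb_j=(e_{j+1},\dots,e_k)\cdot\ba$ for all $j$.
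\end{lemma}

\begin{proof}
By downward induction on $j$, every edge of $\bb_j$ with source in $\{X_j,\dots,X_k\}$ has its target in this set. So if $j$ is a last exit, the path of $\bb_j$ from $X_j$ to $r$ avoids $X_{j-1}$. This shows that $e_j$ is admissible and continues the induction. The other assertions follow from the description of the procedure.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $G$ be a finite directed graph with positive weights, in which every vertex can reach $r$. For every function $f:\cT_r\to\mathbb R$,
\begin{equation}\label{eq:main}
\Var(f)\leq\frac{10}{\lambda}\,\cE(f).
\end{equation}
In other words, $\gap(\cF)\geq\lambda/10$.
\end{theorem}

The theorem implies the following inequality, which takes into account where the function is sensitive to flips.

\begin{theorem}[Variance and the Green function]\label{thm:green}
Under the same hypotheses,
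\begin{equation}\label{eq:green}
\Var(f)\leq10\sum_{u,v\in W}g(u,v)\sqrt{\cE_u(f)\,\cE_v(f)} .
\end{equation}
\end{theorem}

For the Gaussian free field of an undirected graph, the same inequality holds with constant $1$ and with the mean square of the partial derivative at $v$ in place of $\cE_v$. Such bounds for convex potentials go back to Brascamp and Lieb \cite{BL} and to Helffer and Sj\"ostrand \cite{HS}. In \eqref{eq:green} the matrix $g$ need not be symmetric.

\begin{remark}
The constant $10$ cannot be replaced by a number smaller than $1$, see Section~\ref{sec:path}. We know no graph for which $\gap(\cF)<\lambda$, but our method does not reach the constant $1$.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

We follow the interpolation scheme of Bakry and \'Emery \cite{BE}, with one difference: the semigroup along which we interpolate is not the one whose gap we want. It overwrites the tree by random paths arriving at the times of a Poisson process. For reversible networks, a time reversal of such a process appears in Hutchcroft's interlacement Aldous--Broder algorithm \cite{Hut}.

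\subsection{Overwriting preserves the measure}

\begin{lemma}\label{lem:inv}
Let $u\in W$. If $\ba$ has law $\pi$ and $\omega$ is an independent path with law $\PP_u$, then $\omega\cdot\ba$ has law $\pi$.
\end{lemma}

\begin{proof}
Let $K_u$ be the Markov kernel $K_uf(\ba)=\EE_u[f(\omega\cdot\ba)]$. Choose positive numbers $y_u$, $u\in W$, with sum $1$. Replace the edges leaving $r$ by one edge of weight $y_u$ from $r$ to each $u\in W$. This changes neither $\cT_r$, nor $\pi$, nor the kernels $K_u$.

Consider the jump chain on the tree graph of the new graph. By Proposition~\ref{prop:AT}, it leaves invariant the measure giving mass $x^{\ba}d_v$ to a tree $\ba$ with root $v$. It reaches $\cT_r$ almost surely from any state. Hence the restriction of this measure to $\cT_r$, which is proportional to $\pi$, is invariant for the chain observed at its returns to $\cT_r$.

Between two such returns, the root jumps from $r$ to a vertex $u$ chosen with probability $y_u$, and then follows a path $\omega$ with law $\PP_u$. Each vertex of $W$ which it visits keeps the edge by which it was last left, and the edge leaving $r$ is deleted at the end. By Lemma~\ref{lem:algo}, the observed chain has kernel $\sum_uy_uK_u$. Thus $\sum_uy_u(\pi K_u-\pi)=0$ for every choice of $y$, and so $\pi K_u=\pi$ for each $u$.
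\end{proof}

\subsection{A semigroup, and a formula for the variance}
Fix a number $\theta$ with $0<\theta<\lambda$. Let $\one$ be the counting measure on $W$, and define
$$\mu=\sum_{i\geq0}\theta^i\,\one g^i,\qquad \nu=\mu g,\qquad h_v=\frac{\nu(v)}{g(v,v)}\quad(v\in W).$$
The series converges because $\rho(\theta g)<1$, and all these quantities are positive. Since $\theta\mu g=\mu-\one\leq\mu$, we have
\begin{equation}\label{eq:super}
\nu g\leq\nu/\theta,\qquad\nu g^2\leq\nu/\theta^2 .
\end{equation}
We write $\PP_\mu=\sum_u\mu(u)\PP_u$, a finite measure on paths, and $\EE_\mu$ for the corresponding integral. By \eqref{eq:visits},
\begin{equation}\label{eq:hit}
\PP_\mu(T_v<\infty)=h_v .
\end{equation}

Let paths arrive according to a Poisson process with intensity $dt\otimes\PP_\mu$, and overwrite the current tree by each of them in turn. Let $\sigma_t(\ba)$ be the tree obtained at time $t$ from $\ba$, and put
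$$S_tf(\ba)=\EE\big[f(\sigma_t(\ba))\big].$$
This is a Markov semigroup with generator $\sum_u\mu(u)(K_u-I)$, and it preserves $\pi$ by Lemma~\ref{lem:inv}. Let $R_t$ be the set of vertices visited by the paths which have arrived by time $t$. By \eqref{eq:hit},
\begin{equation}\label{eq:unvisited}
\PP(v\notin R_t)=e^{-th_v}.
\end{equation}
For $\varphi:\cT_r\to\mathbb R$, define
$$\Gamma(\varphi)=\sum_{\ba}\pi(\ba)\,\EE_\mu\Big[\big(\varphi(\omega\cdot\ba)-\varphi(\ba)\big)^2\Big].$$

\begin{lemma}\label{lem:var}
For every $f$ we have $\Var(f)=\int_0^\infty\Gamma(S_tf)\,dt$.
\end{lemma}

\begin{proof}
Put $\varphi=S_tf$. By Lemma~\ref{lem:inv}, $\pi(K_u\varphi^2)=\pi(\varphi^2)$ for each $u$. Therefore
$$\frac{d}{dt}\,\pi\big((S_tf)^2\big)=2\sum_u\mu(u)\,\pi\big(\varphi\,(K_u\varphi-\varphi)\big)=-\Gamma(\varphi).$$
When $R_t\supset W$, the tree $\sigma_t(\ba)$ does not depend on $\ba$. By \eqref{eq:unvisited} the probability of this event tends to $1$, so $S_tf$ tends to the constant $\pi(f)$. It remains to integrate.
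\end{proof}

\subsection{Decay of the partial derivatives}

\begin{lemma}\label{lem:decay}
For every $v\in W$, $t\geq0$ and $f$, we have $\cE_v(S_tf)\leq e^{-th_v}\,\cE_v(f)$.
\end{lemma}

\begin{proof}
Let $e$ be an edge with source $v$ which is admissible for $\ba$. The trees $\sigma_t(\ba)$ and $\sigma_t(\ba^e)$ agree at all the vertices other than $v$. If $v\in R_t$, they are equal. If $v\notin R_t$, the second one contains $e$; as it is a tree, $e$ is admissible for $\sigma_t(\ba)$ and $\sigma_t(\ba^e)=\sigma_t(\ba)^e$. Hence
$$\nabla_eS_tf(\ba)=\EE\big[\one_{v\notin R_t}\,\nabla_ef(\sigma_t(\ba))\big].$$
The Cauchy--Schwarz inequality and \eqref{eq:unvisited} give
$$\big(\nabla_eS_tf(\ba)\big)^2\leq e^{-th_v}\,S_t\big((\nabla_ef)^2\big)(\ba).$$
This also holds when $e$ is not admissible, since the left side is then zero. Now integrate with respect to $\pi$, which is invariant for $S_t$, multiply by $x_e/2$, and sum over the edges with source $v$.
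\end{proof}

\subsection{The length of a path}\label{sec:length}
We are going to compare $\Gamma$ with $\cE$ along the flips of the overwriting procedure. This is a weighted version of the method of canonical paths \cite{JS,DS}, and it requires a notion of length. The useful one gives each visited vertex $u$ the length $g(u,u)$, counted once however many times $u$ is visited. For $1\leq j\leq k$, put
$$L_j=\sum_{u\in\{X_0,\dots,X_{j-1}\}}g(u,u),$$
and for $v\in W$ and $p=0,1,2$, put
$$N_p(v)=\frac1{d_v}\,\EE_\mu\Big[\sum_{j=1}^k\one_{X_{j-1}=v}\,L_j^p\Big].$$
The next computation is a variant of Kac's moment formula, see \cite{FP}.

\begin{lemma}\label{lem:moments}
We have $N_0(v)=\nu(v)$, $\ N_1(v)\leq\nu(v)/\theta$ and $N_2(v)\leq2\nu(v)/\theta^2$.
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:visits}. Next, $L_j=\sum_{u\in W}g(u,u)\one_{T_u\leq j-1}$. The strong Markov property at time $T_u$, together with \eqref{eq:visits} and \eqref{eq:hit}, gives
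$$N_1(v)=\sum_ug(u,u)\,h_u\,g(u,v)=(\nu g)(v).$$
Finally,
$$L_j^2\leq2\sum_{u,w\in W}g(u,u)g(w,w)\,\one_{T_u\leq T_w\leq j-1}.$$
By the Markov property at time $T_u$ we have $\PP_\mu(T_u\leq T_w<\infty)\leq h_u\,g(u,w)/g(w,w)$. Applying the Markov property again at time $T_w$, we obtain
$$N_2(v)\leq2\sum_{u,w}\nu(u)\,g(u,w)\,g(w,v)=2(\nu g^2)(v).$$
The lemma now follows from \eqref{eq:super}.
\end{proof}

\subsection{Comparison of the forms and proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:compare}
For every $\varphi$ we have $\displaystyle\Gamma(\varphi)\leq\frac{10}{\theta}\sum_{v\in W}h_v\,\cE_v(\varphi)$.
\end{lemma}

\begin{proof}
First fix $\ba$ and $\omega$, and let $\bb_k,\dots,\bb_0$ be the trees of the overwriting procedure. Let $v_1,\dots,v_\ell$ be the vertices of $W$ visited by $\omega$, in the order of their first visits, and let $j(i)$ be the last exit with $X_{j(i)-1}=v_i$. Then
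\begin{equation}\label{eq:telescope}
\varphi(\omega\cdot\ba)-\varphi(\ba)=\sum_{i=1}^{\ell}\nabla_{e_{j(i)}}\varphi(\bb_{j(i)}).
\end{equation}
Put $c=1/\theta$, $A_0=0$, $A_i=g(v_1,v_1)+\dots+g(v_i,v_i)$, and
$$w_i=\frac{c}{c+A_{i-1}}-\frac{c}{c+A_i}=\frac{c\,g(v_i,v_i)}{(c+A_{i-1})(c+A_i)} .$$
These numbers are positive and their sum is less than $1$. The vertices $v_1,\dots,v_i$ have all been visited by time $j(i)-1$, so $A_i\leq L_{j(i)}$ and
$$\frac1{w_i}\leq\frac{(c+L_{j(i)})^2}{c\,g(v_i,v_i)} .$$
Apply the Cauchy--Schwarz inequality to \eqref{eq:telescope} with the weights $w_i$. Then add the nonnegative terms corresponding to the indices $j$ which are not last exits. We get
\begin{equation}\label{eq:pathwise}
\big(\varphi(\omega\cdot\ba)-\varphi(\ba)\big)^2\leq\sum_{j=1}^k\frac{(c+L_j)^2}{c\,g(X_{j-1},X_{j-1})}\,\big(\nabla_{e_j}\varphi(\bb_j)\big)^2 .
\end{equation}

Now let $\ba$ have law $\pi$, independently of $\omega$. Fix $j$, and condition on $k\geq j$ and on $e_1,\dots,e_j$. The fraction in the $j$-th term of \eqref{eq:pathwise} is then determined. The remainder $(e_{j+1},\dots,e_k)$ of the path is a random walk from $X_j$, independent of $\ba$, and it is empty if $X_j=r$. By Lemmas~\ref{lem:algo} and~\ref{lem:inv}, \emph{the conditional law of $\bb_j$ is $\pi$}. We may therefore replace $(\nabla_{e_j}\varphi(\bb_j))^2$ by $\pi((\nabla_{e_j}\varphi)^2)$ in the expectation. Next condition on $k\geq j$ and on $e_1,\dots,e_{j-1}$ only. This still determines $L_j$ and $v=X_{j-1}$, and $e_j$ is equal to a given edge $e$ leaving $v$ with probability $x_e/d_v$. By \eqref{eq:dirichlet}, the conditional mean of $\pi((\nabla_{e_j}\varphi)^2)$ is $2\cE_v(\varphi)/d_v$. Summing over $j$ and over the starting point, we find
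$$\Gamma(\varphi)\leq\sum_{v\in W}\frac{c^2N_0(v)+2cN_1(v)+N_2(v)}{c\,g(v,v)}\;2\cE_v(\varphi).$$
By Lemma~\ref{lem:moments} the numerator is at most $5c^2\nu(v)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:var}, \ref{lem:compare} and~\ref{lem:decay} give
$$\Var(f)\leq\frac{10}\theta\sum_{v\in W}\int_0^\infty h_v\,\cE_v(S_tf)\,dt
\leq\frac{10}\theta\sum_{v\in W}\cE_v(f)\int_0^\infty h_ve^{-th_v}\,dt=\frac{10}\theta\,\cE(f).$$
We conclude by letting $\theta$ increase to $\lambda$.
\end{proof}

\subsection{Changing the speeds and proof of Theorem~\ref{thm:green}}
Let $\kappa_v$, $v\in W$, be positive numbers, and multiply the weight of each edge leaving $v$ by $\kappa_v$. This does not change $\pi$, since each tree contains exactly one such edge. It multiplies $\cE_v$ by $\kappa_v$, and it replaces $g$ by $g\,\mathrm{diag}(1/\kappa_v)$. Theorem~\ref{thm:main} for the new weights reads
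\begin{equation}\label{eq:speeds}
\Var(f)\leq10\,\rho\big(g\,\mathrm{diag}(1/\kappa_v)\big)\sum_{v\in W}\kappa_v\,\cE_v(f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Fix $f$ and $\varepsilon>0$. Let $z$ be the column vector with entries $z_v=\sqrt{\cE_v(f)+\varepsilon}$, let $\psi=gz$, and take $\kappa_v=\psi_v/z_v$. The positive vector $\psi$ is fixed by the nonnegative matrix $g\,\mathrm{diag}(1/\kappa_v)$, whose spectral radius is therefore $1$. By \eqref{eq:speeds},
$$\Var(f)\leq10\sum_v\psi_vz_v=10\sum_{u,v}g(u,v)z_uz_v ,$$
and we let $\varepsilon$ tend to $0$.
\end{proof}

\section{The case of discrete time}\label{sec:discrete}

There are two usual discrete versions of the dynamics. Put $M=\sum_{v\in W}d_v$. In the \emph{edge chain}, one picks an edge $e$ with source in $W$ with probability $x_e/M$, and moves from $\ba$ to $\ba^e$. In the \emph{heat-bath chain}, one picks $v\in W$ uniformly, and resamples the edge leaving $v$ from its conditional law given the other edges. The relaxation time $t_{\rm rel}$ of such a chain is the inverse of its spectral gap, and $t_{\rm mix}(\varepsilon)$ is the number of steps after which it is within $\varepsilon$ of $\pi$ in total variation, from every starting tree.

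\begin{cor}\label{cor:discrete}
Let $J$ be the largest expected number of steps that the random walk needs to reach $r$. The edge chain has $t_{\rm rel}\leq10M/\lambda$, and the heat-bath chain has
$$t_{\rm rel}\leq\frac{10\,n}{1-\rho(P)}\leq10\,nJ .$$
For both chains, $t_{\rm mix}(\varepsilon)\leq\big\lceil t_{\rm rel}\log\big(1/(\varepsilon\min\pi)\big)\big\rceil$.
\end{cor}

\begin{proof}
Let $\Pi_v$ be the conditional expectation given all the edges except the one leaving $v$. These edges determine the set of admissible edges with source $v$; let $d'_v\leq d_v$ be its total weight. Then $\sum_{s(e)=v}x_e\nabla_e=d'_v(\Pi_v-I)$, whence
\begin{equation}\label{eq:heat}
\cE_v(f)\leq d_v\,\pi\big(f(I-\Pi_v)f\big)\leq d_v\,\pi(f^2).
\end{equation}
The edge chain has transition matrix $I+\cF/M$, so its bound is Theorem~\ref{thm:main}. The heat-bath chain has transition matrix $\frac1n\sum_v\Pi_v$. Its bound follows from \eqref{eq:heat} and from \eqref{eq:speeds} with $\kappa_v=1/d_v$. Indeed $g\,\mathrm{diag}(d_v)=(I-P)^{-1}$ has spectral radius $1/(1-\rho(P))$, and its largest row sum is $J$.

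Both transition matrices have nonnegative spectrum: the first by \eqref{eq:heat}, the second because it is an average of orthogonal projections. The last assertion is then the standard bound for reversible chains \cite[Theorem 12.4]{LP}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Paths and the cycle graph}\label{sec:path}
Let $W=\{1,\dots,n\}$, and identify both $0$ and $n+1$ with $r$. Suppose that each $i\in W$ has an edge of weight $\alpha_i$ to $i-1$ and an edge of weight $\beta_i$ to $i+1$.

\begin{proposition}\label{prop:path}
For all positive weights $\alpha_i,\beta_i$, the nonzero eigenvalues of $-\cF$ are the eigenvalues of $\Delta$. In particular $\gap(\cF)=\lambda$.
\end{proposition}

\begin{proof}
The trees are $\ba_0,\dots,\ba_n$, where in $\ba_k$ the vertices $1,\dots,k$ point to the left and the others point to the right. The dynamics goes from $\ba_k$ to $\ba_{k+1}$ at rate $\alpha_{k+1}$, and to $\ba_{k-1}$ at rate $\beta_k$. Put $(Df)_k=f(\ba_k)-f(\ba_{k-1})$ for $1\leq k\leq n$. Omitting the terms with index $0$ or $n+1$, we have
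$$\cF f(\ba_k)=\alpha_{k+1}(Df)_{k+1}-\beta_k(Df)_k ,$$
and therefore
$$(D\cF f)_k=\alpha_{k+1}(Df)_{k+1}-(\alpha_k+\beta_k)(Df)_k+\beta_{k-1}(Df)_{k-1}.$$
This says that $D\cF=-\Delta^{\mathsf T}D$. The map $D$ is onto, and its kernel consists of the constants.
\end{proof}

If all the weights are $1$, the graph is the cycle on $n+1$ vertices, and the gap is $2-2\cos(\pi/(n+1))$, where $\pi$ here denotes the usual constant.

Equality also holds when $W$ contains no directed cycle and each vertex of $W$ has at least two outgoing edges. In that case all edges are admissible, the vertices evolve independently, and $\gap(\cF)=\min_vd_v=\lambda$.

\subsection{Eulerian graphs}
Let $G$ be strongly connected, with all weights equal to $1$, so that $\pi$ is uniform. Let $m$ be the number of edges with source in $W$, and let $\delta\leq n$ be the largest distance from a vertex to $r$. Let $\zeta$ be a positive measure on $V$ with $\zeta Q=0$, and put $\eta=\max\zeta/\min\zeta$. If $G$ is \emph{Eulerian}, meaning that each vertex has as many incoming as outgoing edges, then $\zeta$ is constant and $\eta=1$.

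\begin{theorem}\label{thm:euler}
The edge chain satisfies
$$t_{\rm rel}\leq20\,\eta\,mn\delta,\qquad
t_{\rm mix}(\varepsilon)\leq\Big\lceil20\,\eta\,mn\delta\,\Big(n\log\frac mn+\log\frac1\varepsilon\Big)\Big\rceil .$$
In particular it mixes in polynomial time on every strongly connected Eulerian directed graph.
\end{theorem}

\begin{proof}
Let $\phi\neq0$ be a real vector with $\Delta\phi=\lambda\phi$, and set $\phi(r)=0$. For $e\in E$ put $\partial_e=\phi(s(e))-\phi(t(e))$. Since $\zeta Q=0$, the sum over $e\in E$ of $\zeta(s(e))\big(\phi(s(e))^2-\phi(t(e))^2\big)$ vanishes. Hence
$$\lambda\sum_v\zeta(v)\phi(v)^2=\sum_{e\in E}\zeta(s(e))\,\phi(s(e))\,\partial_e=\frac12\sum_{e\in E}\zeta(s(e))\,\partial_e^2 .$$
Summing along a shortest path from $v$ to $r$ gives $\phi(v)^2\leq\delta\sum_e\partial_e^2$. It follows that $\lambda\geq1/(2\eta n\delta)$. Now apply Corollary~\ref{cor:discrete}, with $M=m$ and $|\cT_r|\leq\prod_{v\in W}d_v\leq(m/n)^n$.
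\end{proof}

For the cycle graph, Proposition~\ref{prop:path} shows that $t_{\rm rel}$ is of order $n^3$, which is the order of $mn\delta$. So the first bound cannot be improved by more than a constant factor in general.

\subsection{A graph on which no local chain is fast}
Some hypothesis on the random walk is needed, even for unweighted graphs of bounded degree. In the graph of Section~\ref{sec:path}, take $n=4p$. Give the vertices $i\leq2p$ one edge to the left and two edges to the right, and give the other vertices two edges to the left and one edge to the right. All weights are $1$. Say that a tree has \emph{type} $k$ if exactly the vertices $1,\dots,k$ point to the left. There are $2^{|k-2p|}$ trees of type $k$.

Consider any Markov chain with invariant law $\pi$ which changes at most $p$ edges in one step. The set of trees of type $k<2p$ has probability at most $1/2$ and contains at least $2^{2p}$ trees. It can only be left from a tree with $p\leq k<2p$, and there are fewer than $2^{p+1}$ of those. Its bottleneck ratio is thus at most $2^{1-p}$. The mixing time $t_{\rm mix}(1/4)$ is at least one quarter of the inverse of this ratio \cite[Theorem 7.4]{LP}, so it is at least $2^{p-3}$.

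\subsection{Rooted forests, and lattice domains}
Let $H$ be any weighted directed graph and let $q>0$. A rooted spanning forest of $H$ is a set of edges without cycle in which each vertex is the source of at most one edge; the other vertices are its roots. Give a forest $\mathbf f$ with $k$ roots a probability proportional to $q^kx^{\mathbf f}$, as in \cite{AG}. Let each edge attempt a flip at rate $x_e$, and let each vertex delete its outgoing edge at rate $q$.

\begin{cor}\label{cor:forests}
This dynamics on rooted forests has spectral gap at least $q/10$, whatever the graph $H$ and its weights.
\end{cor}

\begin{proof}
Add to $H$ a vertex $r$, and an edge of weight $q$ from every vertex to $r$. The forests become the trees of $\cT_r$, and the dynamics becomes $\cF$. All the row sums of $\Delta$ equal $q$. So those of $g$ equal $1/q$, and $\lambda=q$.
\end{proof}

For instance, if $H$ has $n$ vertices and outdegrees at most $d$, with unit weights, then the edge chain has relaxation time at most $10\,n(1+d/q)$. This is linear in $n$ for every fixed $q>0$, with no condition on the indegrees.

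Finally, let $W$ be a finite subset of $\mathbb Z^d$, $d\geq3$, with nearest neighbour edges of weight $1$ in both directions, and identify the complement of $W$ with $r$. Then $\pi$ is the law of the wired uniform spanning tree, oriented towards the boundary. Since $g$ is bounded by the Green function of $\mathbb Z^d$, Theorem~\ref{thm:green} gives
$$\Var(f)\leq C_d\sum_{u,v\in W}\frac{\sqrt{\cE_u(f)\,\cE_v(f)}}{(1+|u-v|)^{d-2}}$$
for every function $f$ of the oriented tree, with a constant $C_d$ that depends only on the dimension.

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous, \emph{The random walk construction of uniform spanning trees and uniform labelled trees}, SIAM J. Discrete Math. 3 (1990), 450--465.

\bibitem{AT} V. Anantharam and P. Tsoucas, \emph{A proof of the Markov chain tree theorem}, Statist. Probab. Lett. 8 (1989), 189--192.

\bibitem{Ana} N. Anari, \emph{Sampling directed Eulerian tours in $\widetilde O(m^{3/2})$ time}, arXiv:2605.29566.

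\bibitem{AHSS} N. Anari, N. Hu, A. Saberi and A. Schild, \emph{Sampling arborescences in parallel}, ITCS 2021; arXiv:2012.09502.

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, \emph{Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid}, Ann. of Math. 199 (2024), 259--299.

\bibitem{AG} L. Avena and A. Gaudilli\`ere, \emph{Random spanning forests, Markov matrix spectra and well distributed points}, arXiv:1310.1723.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BC} P. Biane and G. Chapuy, \emph{Laplacian matrices and spanning trees of tree graphs}, arXiv:1505.04806.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

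\bibitem{Bro} A. Broder, \emph{Generating random spanning trees}, FOCS 1989, 442--447.

\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. 23 (2010), 831--851.

\bibitem{CL} X. Chen and K. Liu, \emph{An FPRAS for counting common bases of two matroids}, arXiv:2610.06724.

\bibitem{CGM} M. Cryan, H. Guo and G. Mousa, \emph{Modified log-Sobolev inequalities for strongly log-concave distributions}, Ann. Probab. 49 (2021), 506--525.

\bibitem{DS} P. Diaconis and D. Stroock, \emph{Geometric bounds for eigenvalues of Markov chains}, Ann. Appl. Probab. 1 (1991), 36--61.

\bibitem{FM} T. Feder and M. Mihail, \emph{Balanced matroids}, STOC 1992, 26--38.

\bibitem{FP} P. J. Fitzsimmons and J. Pitman, \emph{Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process}, Stochastic Process. Appl. 79 (1999), 117--134.

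\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex case}, J. Statist. Phys. 74 (1994), 349--409.

\bibitem{Hut} T. Hutchcroft, \emph{Interlacements and the wired uniform spanning forest}, Ann. Probab. 46 (2018), 1170--1200.

\bibitem{JS} M. Jerrum and A. Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. 18 (1989), 1149--1178.

\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov chains and mixing times}, second edition, American Mathematical Society, 2017.

\bibitem{LW} B. Liu and D. Wong, \emph{Generating pivot Gray codes for spanning arborescences of complete digraphs and split digraphs in constant amortized time}, arXiv:2610.37783.

\bibitem{Wil} D. B. Wilson, \emph{Generating random spanning trees more quickly than the cover time}, STOC 1996, 296--303.

\end{thebibliography}

\end{document}
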